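\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\def\QQ{\mathbb Q}
\def\ZZ{\mathbb Z}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title[The Diophantine triples $\{1,b,c_k^{(\pm)}\}$]
{An elementary approach to a theorem of He, Pint\'er, Togb\'e and Yang}

\date{Claude. Autonomous unpublished manuscript}

\begin{abstract}
He, Pint\'er, Togb\'e and Yang proved that only one larger integer extends the
triple $\{1,b,c_k^{(\pm)}\}$ to a Diophantine quadruple. We reduce their theorem
to a finite search by a short, self-contained argument. One congruence and one
determinant replace the theorems of Laurent and Matveev and the hypergeometric
method. When $\sqrt{b+1}\ge 50000$ or $k\ge 41$, this is a complete proof without
a computer. The remaining search is about a tenth of the size of the original
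one. It has not been run for this note.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

A \emph{Diophantine $m$-tuple} consists of $m$ distinct positive integers such
that the product of any two is one less than a square. Fermat's example is
$\{1,3,8,120\}$. In 1969, Baker and Davenport \cite{BD} showed that no other
number can take the place of $120$. Dujella and Peth\H{o} \cite{DP} found all
quadruples containing $\{1,3\}$ in 1998, and Fujita \cite{Fu} treated the pairs
$\{k-1,k+1\}$ in 2008. He, Togb\'e and Ziegler \cite{HTZ} proved that quintuples
do not exist. A quadruple $a<b<c<d$ is \emph{regular} if
$$
d=a+b+c+2abc+2\sqrt{(ab+1)(ac+1)(bc+1)}.
$$
In a recent preprint, Dujella, Kazalicki and Slijep\v{c}evi\'c \cite{DKS} prove
that all quadruples are regular. A conditional proof is given by He \cite{He}.

This note concerns the following family. Let $r\ge2$ be an integer, and put
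$$
b=r^2-1,\qquad \alpha=r+\sqrt b,\qquad \alpha^k=T_k+U_k\sqrt b .
$$
For $k\ge1$ and either sign, define $s$, $t$ and $c=c_k^{(\pm)}$ by
\begin{equation}\label{eq:st}
t+s\sqrt b=(\pm1+\sqrt b)\alpha^k,\qquad c=s^2-1 .
\end{equation}
Then $bc+1=t^2$ and
\begin{equation}\label{eq:c}
s=T_k\pm U_k,\qquad t=bU_k\pm T_k,\qquad c=U_k(r^2U_k\pm2T_k).
\end{equation}

\begin{thm}[He, Pint\'er, Togb\'e and Yang \cite{HPTY}]\label{thm:1}
The only integer $d>c_k^{(\pm)}$ for which $\{1,b,c_k^{(\pm)},d\}$ can be a
Diophantine quadruple is $c_{k+1}^{(\pm)}$.
\end{thm}

The proof in \cite{HPTY} quotes a hypergeometric result of Fujita for $k\ge8$.
For $k\le7$, it classifies the fundamental solutions of the Pell equations,
proves a gap principle case by case, and applies the bounds of Laurent and of
Matveev for linear forms in logarithms. A computer then treats about
$7\cdot10^6$ triples. The proof in \cite{DKS} takes over fifty pages and ends
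with a far larger computation. We prove the following statement from first
principles, without classifying the fundamental solutions.

\begin{thm}\label{thm:2}
Let $\{1,b,c,d\}$ be a Diophantine quadruple with $c=c_k^{(\pm)}$, $b<c<d$ and
$d\ne c_{k+1}^{(\pm)}$. Then
\begin{equation}\label{eq:bounds}
r<50000,\qquad \alpha^{k-4}<4\cdot10^{20},\qquad d<(4c+4)^{10^{11}} .
\end{equation}
In particular, $k\le40$.
\end{thm}

Fewer than $8\cdot10^5$ triples satisfy \eqref{eq:bounds}. For them,
Theorem~\ref{thm:1} comes down to the routine continued fraction test described
in Section~\ref{sec:5}. \emph{That test has not been run for this note.} We thus
replace the whole theoretical part of the proof, but fall short of an independent
proof of Theorem~\ref{thm:1} by this computation. For these finitely many
triples we rely on the earlier work.

Several ideas are borrowed. Congruences between Pell indices go back to
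\cite{DP}, although we have not seen the one in Lemma~\ref{lem:cong} elsewhere.
Versions of Lemma~\ref{lem:mn} occur in \cite[Lemma~6.4]{DKS} and
\cite[Lemma~2.3]{He}. The closeness of $s+\sqrt c$ to $\alpha^k$, used in
Lemma~\ref{lem:gap}, is the central observation of \cite{HPTY}.
Section~\ref{sec:4} uses Laurent's interpolation determinants \cite{La} and the
zero lemma of \cite{LMN}. As in \cite{DKS}, the determinant is built from units
and a ratio $\omega$ close to $1$, without reference to the Pell indices. Using
Dirichlet's theorem to avoid a third logarithm is an idea of Bombieri \cite{Bo};
see also \cite{BB} and, for pairs of quadratic numbers, \cite{Bu}.

We may assume throughout that $c>b$. The only other possibility is
$c=c_1^{(-)}=(r-1)^2-1$ with $r\ge3$. In that case $d>b$, because $d+1$ is a
square and $d\ne b$. Moreover, $c_1^{(-)},b,c_2^{(-)}$ are the numbers
$b,c_1^{(+)},c_2^{(+)}$ belonging to $r-1$. From $c>b$ we get $s\ge r+1$, so
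$c\ge8$ and $c-b\ge5$.

\section{The system of Pell equations}\label{sec:2}

From now on, $\{1,b,c,d\}$ satisfies the hypotheses of Theorem~\ref{thm:2}. Write
$d+1=x^2$, $bd+1=y^2$ and $cd+1=z^2$ with $x,y,z>0$. Then
\begin{equation}\label{eq:pell}
cx^2-z^2=c-1,\qquad cy^2-bz^2=c-b,\qquad bx^2-y^2=b-1 .
\end{equation}
Put $\beta=s+\sqrt c$ and $\gamma=t+\sqrt{bc}$.

The three equations have a common shape. Let $A<C$ and $S$ be positive integers
with $AC+1=S^2$, and let $\varepsilon=S+\sqrt{AC}$. Call $W\sqrt C+V\sqrt A$ a
\emph{solution} if $V,W\in\ZZ$, $W>0$ and $CW^2-AV^2=C-A$. For a solution we can
write
$$
W\sqrt C\pm V\sqrt A=\sqrt{C-A}\;e^{\pm\phi}
$$
with $\phi$ real. Multiplication by $\varepsilon$ permutes the solutions and adds
$\log\varepsilon$ to $\phi$.

\begin{lemma}\label{lem:orbit}
Multiplication by $\varepsilon^{2j}$ acts modulo $2AC$ as
\begin{equation}\label{eq:action}
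(W,V)\longmapsto(W+2jSAV,\;V+2jSCW).
\end{equation}
Each orbit of $\varepsilon^2$ contains a solution with $|\phi|\le\log\varepsilon$,
and this solution has $|V|<C$. Two solutions lie in the same orbit if and only if
their values of $V$ agree modulo $2C$.
\end{lemma}

\begin{proof}
From $\varepsilon^{\pm2}=1+2AC\pm2S\sqrt{AC}$ we get
$\varepsilon^{2j}\equiv1+2jS\sqrt{AC}\pmod{2AC}$, which gives \eqref{eq:action}.
So $V\bmod 2C$ is constant on an orbit. Clearly we can reach
$|\phi|\le\log\varepsilon$, and then
$$
|V|=\sqrt{(C-A)/A}\,\sinh|\phi|\le\sqrt{C(C-A)}<C .
$$
Such a $V$ is determined by its residue modulo $2C$, and it determines $W$.
\end{proof}

Apply the lemma to the first two equations in \eqref{eq:pell}. We obtain
\begin{align}
x\sqrt c+z&=(x_0\sqrt c+z_0)\beta^{2m},\label{eq:m}\\
y\sqrt c+z\sqrt b&=(y_0\sqrt c+z_0\sqrt b)\gamma^{2n},\label{eq:n}
\end{align}
with $x_0,y_0>0$ and with the same $z_0$, namely the residue of $z$ modulo $2c$
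with $|z_0|<c$. Since $z>c$, we have $m,n\ge1$. By \eqref{eq:action},
\begin{equation}\label{eq:xy}
x\equiv x_0+2msz_0\pmod{2c},\qquad y\equiv y_0+2bntz_0\pmod{2bc}.
\end{equation}
The triple $(x_0,y_0,z_0)$ satisfies the first two equations in \eqref{eq:pell},
hence also the third. As $y\equiv y_0\pmod{2b}$, the lemma provides an integer
$l$ with
\begin{equation}\label{eq:l}
x\sqrt b+y=(x_0\sqrt b+y_0)\alpha^{2l}.
\end{equation}

\begin{lemma}\label{lem:mn}
We have $1<m/n<1+\log b/\log(4c)<2$. In particular, $m\ge3$.
\end{lemma}

\begin{proof}
The function
$$
f(v)=\frac{\sqrt{v^2+c-1}+v}{\sqrt{v^2+c/b-1}+v}
$$
has negative logarithmic derivative. It decreases from $b(c-1)/(c-b)$ at
$-\infty$ to $1$ at $+\infty$. By \eqref{eq:m} and \eqref{eq:n},
\begin{equation}\label{eq:ratio}
1<\frac{f(z_0)}{f(z)}=\frac{\gamma^{2n}}{\beta^{2m}}
<\frac{b(c-1)}{c-b}\le\frac{b(b+4)}5<\frac{b^2}2 .
\end{equation}
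Also $\sqrt{8b/9}<t/s<\gamma/\beta<\sqrt b$ and $\beta^2>4c$. Hence
$m/n<\log\gamma/\log\beta<1+\log b/\log(4c)$.

Suppose that $m\le n$. Then \eqref{eq:ratio} gives $(8b/9)^n<b^2/2$, so $m=n=1$.
Write
$$
x\sqrt c+z=(W\sqrt c+V)\beta,\qquad y\sqrt c+z\sqrt b=(W'\sqrt c+V'\sqrt b)\gamma .
$$
Then $z-z_0=2cW=2cW'$ and $0<z+z_0=2sV=2tV'$. Subtracting the Pell equations of
$(W,V)$ and $(W',V')$ gives $bV'^2-V^2=b-1=bs^2-t^2$. Since $(V,V')$ is a
positive multiple of $(t,s)$, it follows that $V=t$, and then $W=r$. Thus
$x=rs+t$, which means $d=c_{k+1}^{(\pm)}$ by \eqref{eq:st}. This was excluded.
\end{proof}

\section{Gap principle}\label{sec:3}

We give two lower bounds for $m$. The first is useful for large $k$, and the
second for large $r$.

\begin{lemma}\label{lem:cong}
We have $m>2\alpha^{k/2-2}$.
\end{lemma}

\begin{proof}
Consider the solution halfway along \eqref{eq:l}, that is,
$x_1\sqrt b+y_1=(x_0\sqrt b+y_0)\alpha^l$. Multiplying it by
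$\alpha^l-\alpha^{-l}=2U_l\sqrt b$ shows that $x-x_0=2U_ly_1$ and
$y-y_0=2bU_lx_1$. So \eqref{eq:xy} reads
$$
U_ly_1\equiv msz_0,\qquad U_lx_1\equiv ntz_0\pmod c .
$$
Since $z_0^2\equiv1\pmod c$, we get $msx_1\equiv nty_1\pmod c$. By \eqref{eq:c},
$U_k$ divides $c$, and $t\equiv\pm s$ and $s^2\equiv1$ modulo $U_k$. Therefore
$$
mx_1\equiv\pm ny_1\pmod{U_k}.
$$

Modulo $U_k$, both $\alpha^k$ and $\alpha^{-k}$ act as the scalar $T_k$. So the
same congruence holds for every solution
$x_2\sqrt b+y_2=(x_1\sqrt b+y_1)\alpha^{jk}$ with $j\in\ZZ$. Choose $j$ so that
$|\phi|\le\frac k2\log\alpha$. Then
$x_2+|y_2|<\sqrt b\,\alpha^{k/2}<\frac12\alpha^{k/2+1}$.

The number $y_2^2/x_2^2=b-(b-1)/x_2^2$ is either $1$ or at least $(3b+1)/4$. By
Lemma~\ref{lem:mn}, $m^2/n^2$ lies strictly between these two values: use $m/n<2$
if $b\ge8$, and $m/n<3/2$ if $b=3$. Hence $mx_2\mp ny_2$ is a nonzero multiple of
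$U_k$, and
$$
\alpha^{k-1}\le U_k\le m(x_2+|y_2|)<\tfrac12m\alpha^{k/2+1}.
$$
This proves the lemma.
\end{proof}

Put
$$
\omega=\frac{x+y/\sqrt b}{x+z/\sqrt c},\qquad
H=\log\frac{x+z/\sqrt c}{x-z/\sqrt c}.
$$
We have $\sqrt d<z/\sqrt c<y/\sqrt b<x$, and the initial solution in \eqref{eq:m}
has $|\phi|\le\log\beta$. Consequently
\begin{equation}\label{eq:H}
0<\log\omega<e^{-H}<\frac1{4d},\qquad |H-4m\log\beta|\le2\log\beta .
\end{equation}

Put also $\eta=\beta/\alpha^k$. By \eqref{eq:st},
$(1\pm1/\sqrt b)\alpha^k=s+\sqrt{c+1/b}$, and the ratio of this number to $\beta$
lies between $1$ and $1+1/(4bc)$. Hence
\begin{equation}\label{eq:eta}
0.99/r<|\log\eta|<1.01/r\qquad\text{for } r\ge100 .
\end{equation}

\begin{lemma}\label{lem:gap}
If $r\ge100$, then $m>(k+1)r/5$.
\end{lemma}

\begin{proof}
For $k\ge6$ this follows from Lemma~\ref{lem:cong}, so it suffices to show that
$m>1.2r$. Let $d_0=x_0^2-1$ and
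$$
g=x_0+\frac{y_0}{\sqrt b}=x_0+\sqrt{d_0+1/b},\qquad
g'=x_0+\frac{|z_0|}{\sqrt c}=x_0+\sqrt{d_0+1/c}.
$$
Then $0<\log(g/g')<g-g'<1/\sqrt b$. By \eqref{eq:m} and \eqref{eq:l},
$$
\omega\,\eta^{2m}=\frac{g\,\alpha^{2(l-km)}}{x_0+z_0/\sqrt c}.
$$
The denominator is $g'$ if $z_0>0$, and $(1-1/c)/g'$ if $z_0<0$. Put
$\theta=\alpha^{l-km}$ in the first case and $\theta=g\alpha^{l-km}$ in the
second. In both cases,
\begin{equation}\label{eq:theta}
|m\log\eta-\log\theta|<\frac12\Bigl(\frac1{\sqrt b}+\frac3c\Bigr)<\frac1r .
\end{equation}

Now $\theta$ is a power of $\alpha$, or $\theta=W+V/\sqrt b$ with integers $V$ and
$W\ge1$ such that $bW^2-V^2=b-1$. So either $\theta\in\{1,\,1\pm1/\sqrt b\}$, or
$|\log\theta|\ge\log(2+\sqrt3)>1.3$. As $m\ge3$, \eqref{eq:eta} and
\eqref{eq:theta} give $|\log\theta|>1.9/r$, which rules out the first
alternative. The second gives $1.01\,m/r>1.29$, so $m>1.2r$.
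\end{proof}

\section{An interpolation determinant}\label{sec:4}

None of $b$, $c$, $bc$ is a square, so $K=\QQ(\sqrt b,\sqrt c)$ has degree $4$. We
show that any unit $\beta^q\alpha^{-p}$ close to $1$ yields an upper bound for
$H$.

\begin{proposition}\label{pro:1}
Let $p$ and $q\ge1$ be integers with $|q\log\beta-p\log\alpha|\le1/40000$. Then
$$
H<1600\,q\log\beta\,\log(bc).
$$
\end{proposition}

\begin{proof}
Suppose the contrary, and put
$$
\xi=\beta^q\alpha^{-p}=e^u,\qquad \tau=\frac{2q\log\beta}H,\qquad
E=\lfloor H/60\rfloor,\qquad N=15E .
$$
Here $\xi\ne1$, since $\beta^q\notin\QQ(\sqrt b)$. From $\beta\ge3+\sqrt8$ and
$bc\ge24$ we obtain
$$
\tau\le\frac1{800\log(bc)}<\frac1{2500},\qquad N\ge2235,\qquad 4N\le H<4.027N .
$$

\medskip
\noindent{\bf Step 1: a nonzero determinant.}
By the box principle, we can choose $N$ integers $v$ in $[0,20N)$ for which the
fractional parts of $v\tau$ lie in one interval of length $1/20$. Put
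$X_v=\xi^v\omega^{\lfloor v\tau\rfloor}$, and consider the points
$$
(j,X)=(v+\lambda,\;\xi^\lambda X_v),\qquad \lambda=0,1,\dots,14 .
$$
At each of them, $X=\xi^j\omega^h$ with $h=\lfloor v\tau\rfloor$, and
$$
0\le j\le20N+13,\qquad 0\le h\le L:=\lfloor20\tau N\rfloor<0.008N .
$$
The numbers $j\tau-h$ lie in an interval of length $1/20+14\tau<0.0556$.

We claim that the $N$ functions
$$
\binom j\mu X^i\qquad(0\le\mu<E,\ -7\le i\le7)
$$
are linearly independent on these points. If not, some sum
$\sum_{i\in I}P_i(j)X^i$ vanishes at all of them, where $I\ne\emptyset$ and the
$P_i$ are nonzero polynomials of degree less than $E$. The polynomial
$$
D(Z)=\det\bigl(P_i(Z+\lambda)\,\xi^{i\lambda}\bigr)_{0\le\lambda<|I|,\ i\in I}
$$
has degree less than $N$. It is nonzero: its leading coefficient is the product
of those of the $P_i$ and the Vandermonde determinant of the distinct numbers
$\xi^i$. But $D(v)=0$ for all $N$ chosen $v$, because the matrix at $Z=v$
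annihilates the vector $(X_v^i)_{i\in I}$. This contradiction proves the claim.

We can therefore select $N$ of the points so that
$$
\Delta=\det\Bigl(\binom j\mu X^i\Bigr)
$$
is a nonzero element of $K$. The rows are indexed by $(\mu,i)$ and the columns by
the selected points. Summing over the rows, we have
$$
\sum i=0,\qquad\sum|i|=56E,\qquad\sum\mu<NE/2 .
$$

\medskip
\noindent{\bf Step 2: a lower bound for the norm.}
The number $\xi$ is a unit, and $\omega=\delta'/\delta$, where
$\delta=\sqrt b\,(x\sqrt c+z)$ and $\delta'=\sqrt c\,(x\sqrt b+y)$. These are
algebraic integers of norms $b^2(c-1)^2$ and $c^2(b-1)^2$. The row $(\mu,i)$
becomes integral after multiplication by $\delta^{iL}$ if $i\ge0$, and by
$(\delta')^{|i|L}$ if $i<0$. Hence
\begin{equation}\label{eq:lower}
\log|\Nm_{K/\QQ}\Delta|\ge-56E\cdot L\cdot2\log(bc)>-0.19N^2 .
\end{equation}

\medskip
\noindent{\bf Step 3: the three other conjugates.}
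Put $w=j-10N$, so that $|w|\le151E$. Row operations replace $\binom j\mu$ by
$w^\mu/\mu!$ without changing $\Delta$. We have
\begin{equation}\label{eq:rows}
\frac{|w|^\mu}{\mu!}\le151^\mu e^E,\qquad
N!\prod_{\rm rows}\bigl(151^\mu e^E\bigr)<e^{0.24N^2},
\end{equation}
because $(\log N)/N<0.004$ and $(1+\frac12\log151)/15<0.234$.

Since $\sum i=0$, the determinant is also unchanged when all the $X$ are divided
by one positive constant. Suppose that $\sigma$ is an automorphism of $K$, and
that the numbers $\sigma X$ are positive, with logarithms in an interval of
length $\ell$. Centring that interval at $0$ gives
$$
\log|\sigma\Delta|<0.24N^2+28E\ell .
$$

Changing the sign of $\sqrt c$ sends $\xi$ to $\xi e^{-\tau H}$ and $\omega$ to
$\omega e^H$. Changing the signs of both $\sqrt b$ and $\sqrt c$ sends $\xi$ to
$1/\xi$ and $\omega$ to $\kappa/\omega$, where
$\kappa=(1-1/b)/(1-1/c)\in(2/3,1)$. So the three other conjugates of $X$ are
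$$
\kappa^hX^{-1},\qquad Xe^{-(j\tau-h)H},\qquad \kappa^hX^{-1}e^{(j\tau-h)H}.
$$
Each of $\log X$ and $\log(\kappa^hX^{-1})$ varies by at most
$302E|u|+0.41L<0.004N$. The number $(j\tau-h)H$ varies by at most
$0.0556H<0.224N$. The three lengths $\ell$ therefore add up to less than $0.46N$,
and
\begin{equation}\label{eq:conj}
\sum_{\sigma\ne1}\log|\sigma\Delta|<0.72N^2+28E\cdot0.46N<1.58N^2 .
\end{equation}

\medskip
\noindent{\bf Step 4: the determinant itself.}
After all the $X$ are divided by $\xi^{10N}$, the entries of $\Delta$ are
$$
F(w)+(\omega^{ih}-1)F(w),\qquad\text{where }
F(w)=F_{\mu,i}(w)=\frac{w^\mu}{\mu!}\,\exp(i\cdot uw).
$$
Here $i$ is still the integer row index. By \eqref{eq:H},
$|\omega^{ih}-1|<Ne^{-4N}$. Splitting each row in this way writes $\Delta$ as a
sum of $2^N$ determinants. Take one of them, with $\nu$ rows of the first kind and
$N-\nu$ rows of the second.

In the rows of the first kind, replace $F(w)$ by $F(\zeta w)$. This gives an
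entire function $\Phi(\zeta)$, and we must bound $\Phi(1)$. Expand these $\nu$
rows in powers of $\zeta w$. A term in which two rows use the same power is zero,
so $\Phi$ vanishes at $0$ to order at least $\nu(\nu-1)/2$. On the circle
$|\zeta|=e^5$ we have $|u\zeta w|<0.57E$. There \eqref{eq:rows} gives
\begin{align*}
\log|\Phi(\zeta)|
&<0.24N^2+\tfrac52NE+56E\cdot0.57E-(N-\nu)(4N-\log N)\\
&<0.55N^2-4N(N-\nu)+N\log N .
\end{align*}
By the Schwarz lemma, this bound holds for $\log|\Phi(1)|$ with
$\frac52\nu(\nu-1)$ subtracted. Since
$$
\tfrac52\nu^2+4N(N-\nu)=\tfrac52(\nu-0.8N)^2+2.4N^2\ge2.4N^2,
$$
we conclude that
\begin{equation}\label{eq:small}
\log|\Delta|<-1.85N^2+N\bigl(\log 2N+\tfrac52\bigr)<-1.84N^2 .
\end{equation}

Adding \eqref{eq:conj} and \eqref{eq:small} gives
$\log|\Nm_{K/\QQ}\Delta|<-0.26N^2$, contrary to \eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:2} and the remaining cases}\label{sec:5}

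\begin{proof}[Proof of Theorem~\ref{thm:2}]
Since $s<\alpha^k$ and $4b<\alpha^2$, we have $4bc<\alpha^{2k+2}$. For any $p,q$
as in Proposition~\ref{pro:1}, it follows from \eqref{eq:H} that
\begin{equation}\label{eq:upper}
m<400\,q\log(bc)+\tfrac12<800\,q\,(k+1)\log\alpha .
\end{equation}

Suppose that $r\ge50000$. By \eqref{eq:eta}, we may take $q=1$ and $p=k$. Then
\eqref{eq:upper} and Lemma~\ref{lem:gap} give $r<4000\log(2r)$, which is false in
this range. Hence $r<50000$ and $\log\alpha<11.52$.

Dirichlet's theorem, applied to $\log\beta/\log\alpha$, supplies admissible $p,q$
with $q\le40000\log\alpha$. By Lemma~\ref{lem:cong},
$(k+1)\log\alpha<2\log m+58$. So \eqref{eq:upper} gives
$m<3.7\cdot10^8\,(2\log m+58)$, whence
\begin{equation}\label{eq:M}
m<M:=4\cdot10^{10}.
\end{equation}
Now Lemma~\ref{lem:cong} gives $\alpha^{k-4}<4\cdot10^{20}$, and so $k\le40$
because $\alpha\ge2+\sqrt3$. Finally, $d<\beta^{4m+2}<(4c+4)^{2m+1}$ by
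\eqref{eq:H}.
\end{proof}

This proves Theorem~\ref{thm:1} for every triple outside the range
\eqref{eq:bounds}. Inside that range, $r<6600$ if $k=9$, $r<1360$ if $k=10$, and
$r<440$ if $k\ge11$. Together with the fifteen families with $k\le8$, this leaves
fewer than $8\cdot10^5$ triples. For each of them only finitely many $d$ remain,
and the reduction method of \cite{BD,DP} applies as follows.

First list the possible initial values. Every solution of $bW^2-V^2=b-1$ is a
power of $\alpha$ times one with $|\phi|\le\frac12\log\alpha$, for which
$W<\sqrt{(r+1)/2}$. From these, form the positive solutions $(x_0,y_0)$ with
$x_0<s$, and keep those for which $c(x_0^2-1)+1$ is a square $z_0^2$. For each of
them and each sign of $z_0$, put
$$
\vartheta=\frac{\log\beta}{\log\alpha},\qquad
\psi=\frac1{2\log\alpha}\log\frac{x_0+y_0/\sqrt b}{x_0+z_0/\sqrt c}.
$$
By \eqref{eq:m}, \eqref{eq:l} and \eqref{eq:H},
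$$
0<l-m\vartheta+\psi<\beta^{2-4m}.
$$
Next, look among the denominators of the convergents of $\vartheta$ for a $Q$ with
$\rho=\|Q\psi\|-M\|Q\vartheta\|>0$, where $\|\cdot\|$ is the distance to the
nearest integer. Multiplying the last inequality by $Q$ and using \eqref{eq:M}
gives $\beta^{4m-2}<Q/\rho$. The values $m\ge3$ that satisfy this, if there are
any, are tested directly in \eqref{eq:m}.

As stated in the introduction, we have not carried out this search. For $k\le7$,
the same kind of reduction is reported in \cite[Section~5]{HPTY}, over a larger
range of $r$ and of the indices, and it found nothing. It was run for the
standard initial values; see \cite{FM} for the determination of the initial
values in general. The triples with $k\ge8$ are covered by the result of Fujita
quoted in \cite[Section~1]{HPTY}. Running the search above would make the present
proof of Theorem~\ref{thm:1} independent of all these results.

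\end{document}
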